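\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}
\title[Zero-counting for partial sums of $\zeta(s)$]{The size of the error in the zero-counting formula for partial sums of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum $\sum_{n\leq X}n^{-s}$ is known to have $(T/2\pi)\log X+O(X)$ zeros up to height $T$. We replace the error term by an explicit $O(\sqrt{X\log X})$, and prove unconditionally that the exponent $\frac12$ is best possible.
\end{abstract}

\maketitle

\section{Introduction and Results}
For an integer $X\geq 2$ write $F_X(s)=\sum_{n\leq X}n^{-s}$, where $s=\sigma+it$. Let $N_X(T)$ count, with multiplicity, the zeros $\beta+i\gamma$ of $F_X(s)$ with $0<\gamma\leq T$, and put
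\[
E_X(T)=N_X(T)-\frac{T}{2\pi}\log X.
\]
The following two theorems show that the infimum of the exponents $\theta$ for which $E_X(T)\ll X^{\theta}$, uniformly in $X$ and $T$, is $\frac12$.

\begin{theorem}\label{Upper}
For all $X\geq 2$ and $T>0$,
\[
|E_X(T)|\leq 0.682\sqrt{X\log X}+1.298\log X+0.423.
\]
\end{theorem}

\begin{theorem}\label{Lower}
There is an absolute constant $c>0$ such that, for every large integer $Y$, at least $cY$ of the integers $X\in[Y,2Y]$ satisfy
\[
\limsup_{T\to\infty}E_X(T)=-\liminf_{T\to\infty}E_X(T)\geq c\sqrt{\frac{X}{\log X}}.
\]
\end{theorem}

The zeros of $F_X(s)$ have been studied since the work of Tur\'an \cite{Turan}; see also Montgomery \cite{Montgomery}. Theorem \ref{Upper} sharpens the estimate $E_X(T)\ll X$ of Gonek and Ledoan \cite[Thm 2]{GL}. Their error term, like that in the classical theory of exponential sums \cite{Langer}, is of the order of the number of terms in the sum. It is obtained from Descartes' rule of signs. We know of no earlier bound that saves a power of $X$, and of no earlier lower bound that grows like a power of $X$.

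The proof of Theorem \ref{Upper} uses only the size of the coefficients. In that generality the order of the error can be found exactly.

\begin{theorem}\label{General}
Let $D(s)=\sum_{n\leq X}a_nn^{-s}$, where $X\geq2$, $|a_1|\geq1$, $|a_X|\geq 1$, and $|a_n|\leq H$ for all $n$. The number of zeros of $D(s)$ with $T_1<\gamma\leq T_2$ is
\[
\frac{T_2-T_1}{2\pi}\log X+O\big(\log(2H)\sqrt{X\log X}\big),
\]
with an absolute implied constant. For $H=1$ the order of the error term cannot be reduced: for every large $X$ there is such a $D(s)$, with real coefficients, that has $\gg\sqrt{X\log X}$ real zeros.
\end{theorem}

For example, take a partial sum of the Dedekind zeta-function of a number field $K$, and let $X$ be the index of its last non-zero term. Then the error is $O_K(X^{1/2}(\log X)^{3/2})$. For cyclotomic fields Ledoan, Roy and Zaharescu \cite{LRZ} had improved $O(X)$ by a power of $\log X$.

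The same method applies to the real parts of the zeros.

\begin{theorem}\label{Abscissae}
For all $X\geq2$ and $T>0$, the zeros of $F_X(s)$ satisfy $\sum_{0<\gamma\leq T}\beta\ll X$.
\end{theorem}

The corresponding bound in \cite{GL} is $O(T+X^2)$, for $X\leq T$. Theorem \ref{Abscissae} is also best possible, as is shown after its proof.

In \S\ref{Est} the upper bounds are reduced to a bound for the change in argument along a horizontal line. That bound is obtained in \S\ref{Jensen} by applying Jensen's formula once from each end of the line. Theorem \ref{Lower} is proved in \S\ref{LowerSec}. There a cluster of zeros is produced by adjusting the values $p^{-it}$ at the primes just below $X$. Too little is known about primes in short intervals for all of these primes to be used, and a lemma in \S\ref{Markov} selects a suitable subset. The example in Theorem \ref{General} is constructed in \S\ref{Example}.

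Theorems \ref{Upper} and \ref{Lower} differ by a factor of $\log X$, and the second concerns a positive proportion of the integers $X$, not all of them. The exact order of $\sup_T|E_X(T)|$ therefore remains open.

\section{Estimating $N_X(T)$}\label{Est}
In this section and the next, $D(s)$ is as in Theorem \ref{General}. For $F_X(s)$ we take $H=1$. Put
\[
\sigma_0=3+\frac{\log H}{\log 2},\qquad \kappa=\log(2H+1),\qquad B=\kappa\Big\{\log 2H+\arccosh\Big(1+\frac1\kappa\Big)\Big\},
\]
and
\begin{equation}\label{Vdef}
V=\sqrt{\frac{e}{\pi}BX\log X}+\frac{e}{\pi}\sigma_0\log X+\log\frac53 .
\end{equation}
For $\sigma\geq\sigma_0$ we have
\begin{equation}\label{right}
\sum_{2\leq n\leq X}|a_n|n^{-\sigma}\leq 2^{3-\sigma_0}H\{\zeta(3)-1\}<\frac14 .
\end{equation}
Since $n/X\leq e^{-(X-n)/X}$, we also have, for $u>0$,
\begin{equation}\label{left}
\sum_{n<X}|a_n|\Big(\frac nX\Big)^{u}\leq\frac{H}{e^{u/X}-1}.
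\end{equation}
Hence $|D(s)/a_1-1|\leq\frac12$ for $\sigma\geq\sigma_0$, and $|X^sD(s)/a_X-1|\leq\frac12$ for $\sigma\leq-\kappa X$. In particular every zero has $-\kappa X<\beta<\sigma_0$.

\begin{Lem}\label{ArgLem}
If $T$ is not the ordinate of a zero of $D(s)$, then the change in $\arg D(\sigma+iT)$, as $\sigma$ goes from $\sigma_0$ to $-\kappa X$, is at most $\pi V$ in absolute value.
\end{Lem}

We prove this in \S\ref{Jensen}, and deduce the upper bounds from it now. By continuity from the right we may assume that $T$, $T_1$ and $T_2$ are not ordinates of zeros. Apply the argument principle to the rectangle $-\kappa X\leq\sigma\leq\sigma_0$, $T_1\leq t\leq T_2$. On its right side $|\arg (D(s)/a_1)|\leq\pi/6$. On its left side $|\arg(X^sD(s)/a_X)|\leq\pi/6$, and the factor $X^{-s}$ contributes $(T_2-T_1)\log X$. The number of zeros therefore differs from $(T_2-T_1)(\log X)/2\pi$ by at most $V+\frac13$. Since $B\ll(\log 2H)^2$ and $\sigma_0\ll\log 2H$, this proves the first assertion of Theorem \ref{General}.

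For $F_X(s)$ take $T_1=0$ and $T_2=T$. The function is positive on the real axis, so the lower side contributes nothing and each vertical side gives an error of at most $\pi/6$. Thus
\[
|E_X(T)|\leq\tfrac12V+\tfrac16 .
\]
Here $\sigma_0=3$, $\kappa=\log3$ and $B=2.1496\ldots<2.15$, and Theorem \ref{Upper} follows from (\ref{Vdef}).

We shall also need an exact formula. If $T>0$ is not the ordinate of a zero, let $\psi_T(\sigma)$ be the continuous branch of $\arg F_X(\sigma+iT)$ that tends to $0$ as $\sigma\to+\infty$. It has a limit as $\sigma\to-\infty$, because $X^sF_X(s)\to1$. Sending the vertical sides of the rectangle to infinity gives
\begin{equation}\label{exact}
2\pi E_X(T)=\psi_T(-\infty).
\end{equation}

\section{Two applications of Jensen's formula}\label{Jensen}
Bounding an argument by counting the zeros of a real part with Jensen's formula goes back to Backlund \cite{Backlund}. We use the version involving a high power of the function, with the exponent chosen as by Rosser \cite{Rosser}; see Trudgian \cite[\S\S2, 4]{Trudgian}. A single circle covering our segment, whose length is about $\kappa X$, would give nothing better than $O(X\log X)$. Instead we use one circle to show that few of the relevant zeros lie far to the left, and another to count the rest. For ordinary polynomials with bounded coefficients, square-root bounds are due to Erd\H{o}s and Tur\'an \cite{ET} and to Borwein, Erd\'elyi and K\'os \cite{BEK}.

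Recall that if $\Phi$ is entire and $\Phi(a)\neq0$, then
\begin{equation}\label{JF}
\sum_{\Phi(z)=0}\log^{+}\frac{R}{|z-a|}=\frac1{2\pi}\int_0^{2\pi}\log|\Phi(a+Re^{i\theta})|\,d\theta-\log|\Phi(a)|.
\end{equation}

\subsection{Proof of Lemma \ref{ArgLem}}
For a positive integer $M$ define the entire function
\[
\Phi(s)=\tfrac12\Big\{D(s+iT)^M+\overline{D(\bar s+iT)}^{\,M}\Big\}.
\]
Then $\Phi(\sigma)=\Re D(\sigma+iT)^M$ for real $\sigma$, and $|\Phi(s)|\leq(\sum_n|a_n|n^{-\sigma})^M$ for all $s$. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large $M$ for which
\begin{equation}\label{centres}
\Phi(\sigma)\geq\tfrac12|D(\sigma+iT)|^M\qquad\text{at both }\sigma=\sigma_0\text{ and }\sigma=-\kappa X.
\end{equation}
We consider only such $M$. Let $x_1,\dots,x_\ell$ be the distinct zeros of $\Phi$ in the interval $(-\kappa X,\sigma_0)$. On an interval whose interior contains no $x_j$, the values of $D(\sigma+iT)^M$ stay in a half-plane, so $\arg D(\sigma+iT)$ changes by at most $\pi/M$. The total change is thus at most $(\ell+1)\pi/M$. It suffices to prove that $\ell/M\leq V+o(1)$ as $M\to\infty$, and we may assume that $\ell\geq1$.

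First apply (\ref{JF}) to $X^{Ms}\Phi(s)$, with centre $-\kappa X$ and radius $\kappa X$. On the circle $\sigma=-\kappa X(1-\cos\theta)$, and so (\ref{left}) gives
\[
|X^{Ms}\Phi(s)|\leq H^M\Big(1+\frac1{\kappa(1-\cos\theta)}\Big)^M .
\]
At the centre the modulus is at least $2^{-M-1}$, by (\ref{left}) and (\ref{centres}). For $b\geq1$ the mean value of $\log(b-\cos\theta)$ is $\arccosh b-\log2$. The right side of (\ref{JF}) is therefore at most $MB/\kappa+\log2$. A zero $x_j<0$ contributes $-\log(1-|x_j|/\kappa X)\geq|x_j|/\kappa X$ to the left side. Hence
\begin{equation}\label{first}
\sum_{x_j<0}|x_j|\leq MBX+\kappa X\log2 .
\end{equation}
Let $m$ be the arithmetic mean of the $\ell$ positive numbers $\sigma_0-x_j$. By (\ref{first}),
\begin{equation}\label{mean}
m\leq\sigma_0+\frac{MBX+\kappa X\log 2}{\ell}.
\end{equation}

Next apply (\ref{JF}) to $\Phi(s)$, with centre $\sigma_0$ and radius $R=em$. By the inequality of the arithmetic and geometric means, the left side is at least $\ell\log(R/m)=\ell$. By (\ref{right}) and (\ref{centres}),
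\[
|\Phi(\sigma_0+Re^{i\theta})|\leq\big(|a_1|+\tfrac14\big)^MX^{MR\max(0,-\cos\theta)},\qquad \Phi(\sigma_0)\geq\tfrac12\big(|a_1|-\tfrac14\big)^M .
\]
The mean value of $\max(0,-\cos\theta)$ is $1/\pi$, so
\begin{equation}\label{second}
\ell\leq M\Big(\log\frac53+\frac e\pi\,m\log X\Big)+\log2 .
\end{equation}
Write $\nu=\ell/M$. Together, (\ref{mean}) and (\ref{second}) say that $\nu\leq a+b/\nu$, where
\[
a=\log\frac53+\frac e\pi\sigma_0\log X+o(1),\qquad b=\frac e\pi BX\log X+o(1).
\]
It follows that $\nu\leq a+\sqrt b=V+o(1)$. \qed

\subsection{Proof of Theorem \ref{Abscissae}}
We may assume that $T$ is not the ordinate of a zero. For $U\geq\kappa X$, Littlewood's lemma \cite[\S9.9]{Titchmarsh} gives
\[
2\pi\sum_{0<\gamma\leq T}(\beta+U)=\int_0^T\log|F_X(-U+it)|\,dt+\int_{-U}^\infty\psi_T(\sigma)\,d\sigma .
\]
As $U\to\infty$ the first integral is $UT\log X+o(1)$. Using (\ref{exact}) we obtain
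\[
2\pi\sum_{0<\gamma\leq T}\beta=\int_{-\infty}^0\{\psi_T(\sigma)-\psi_T(-\infty)\}\,d\sigma+\int_0^\infty\psi_T(\sigma)\,d\sigma .
\]
For $\sigma\geq3$ we have $\psi_T(\sigma)\ll2^{-\sigma}$. For $0\leq\sigma\leq3$ the proof of Lemma \ref{ArgLem} gives $\psi_T(\sigma)\ll V\ll X$. For $\sigma\leq-\kappa X$, (\ref{left}) gives $\psi_T(\sigma)-\psi_T(-\infty)\ll e^{\sigma/X}$. Finally, for $-\kappa X\leq\sigma\leq0$,
\[
|\psi_T(\sigma)-\psi_T(-\infty)|\leq\frac\pi6+\frac\pi M\big(1+\#\{j:x_j\leq\sigma\}\big),
\]
and the integral of the right side over this range is $O(X)$ by (\ref{first}). \qed

\medskip
Balazard and Vel\'asquez Casta\~n\'on \cite{BV} proved that the infimum of the real parts of the zeros of $F_X(s)$ is $-(\log2+o(1))X$. By Theorem \ref{Upper} only $O(\sqrt{X\log X})$ zeros can share an ordinate, and each has $\beta<3$. So for large $X$ the sum in Theorem \ref{Abscissae} has jumps of size $\gg X$, and the bound cannot be improved.

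\section{Markov's inequality on a subset}\label{Markov}
On an interval of length $Y$, a polynomial $g$ of degree less than $d$ satisfies $\max|g'|\leq(2d^2/Y)\max|g|$. On a union of short intervals filling a fixed proportion of that length, such an inequality can fail badly. We show that it can always be restored by discarding some of the intervals. Write $|\mathcal S|$ for the measure of $\mathcal S$, and $\|g\|_{\mathcal S}=\sup_{\mathcal S}|g|$.

\begin{Lem}\label{MarkovLem}
Let $0<\delta\leq1$. Consider a family of disjoint intervals in $[Y,2Y]$, each of length $L$, of total length at least $\delta Y$. Let $d$ be a positive integer such that
\[
r:=\frac{\delta^2Y}{300d^2}\geq L .
\]
Then there is a subfamily whose union $\mathcal S$ has $|\mathcal S|\geq\delta^2Y$, and for which every complex polynomial $g$ of degree less than $d$ satisfies
\begin{equation}\label{markov}
\|g'\|_{\mathcal S}\leq\frac2r\|g\|_{\mathcal S},\qquad |g(x+z)|\leq e^{2|z|/r}\|g\|_{\mathcal S}\quad(x\in\mathcal S,\ z\in\mathbb C).
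\end{equation}
\end{Lem}

\begin{proof}
For a finite union of intervals $\mathcal S\subset[Y,2Y]$, Heine's formula gives
\[
\Delta(\mathcal S):=\det\Big(\int_{\mathcal S}x^{i+j}\,dx\Big)_{0\leq i,j<d}=\frac1{d!}\int_{\mathcal S^d}\prod_{i<j}(x_i-x_j)^2\,dx_1\cdots dx_d .
\]
For an interval of length $\lambda$ this equals $c_d\lambda^{d^2}$, with $c_d>0$. The map $x\mapsto|\mathcal S\cap(-\infty,x]|$ carries Lebesgue measure on $\mathcal S$ to Lebesgue measure on $[0,|\mathcal S|]$, and does not increase distances. Therefore
\begin{equation}\label{gram}
c_d|\mathcal S|^{d^2}\leq\Delta(\mathcal S)\leq c_dY^{d^2}.
\end{equation}

Choose a non-empty subfamily whose union $\mathcal S$ maximises $|\mathcal S|^{2d^2}/\Delta(\mathcal S)$. Comparing it with the whole family and using (\ref{gram}), we find that $|\mathcal S|^{d^2}\geq(\delta Y)^{2d^2}/Y^{d^2}$. Thus $|\mathcal S|\geq\delta^2Y$, and in particular the subfamily has more than one member. If $J$ is any member, maximality gives
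\[
\frac{\Delta(\mathcal S\setminus J)}{\Delta(\mathcal S)}\geq\Big(1-\frac L{|\mathcal S|}\Big)^{2d^2}\geq1-\frac{2d^2L}{\delta^2Y}=1-\frac L{150r}.
\]
The left side is $\prod_i(1-\mu_i)$, where the $\mu_i\in[0,1]$ are the eigenvalues of the form $\int_J|h|^2$ relative to the form $\int_{\mathcal S}|h|^2$, on polynomials $h$ of degree less than $d$. Each $\mu_i$ is therefore at most $L/150r$. That is, all such $h$ satisfy
\begin{equation}\label{spread}
\int_J|h|^2\leq\frac L{150r}\int_{\mathcal S}|h|^2 .
\end{equation}

Now let $\|g\|_{\mathcal S}=1$. Suppose that $|g(z)|>2$ at some complex $z$ whose distance from $\mathcal S$ is exactly $r$. The polynomial
\[
h(x)=\frac{1-g(x)/g(z)}{x-z}
\]
satisfies $\frac12\leq|x-z|\,|h(x)|\leq\frac32$ on $\mathcal S$. Take $J$ to be a member of the subfamily nearest to $z$, so that $|x-z|\leq r+L\leq2r$ on $J$. Then
\[
\int_J|h|^2\geq\frac L{16r^2},\qquad\int_{\mathcal S}|h|^2\leq\frac94\int_{-\infty}^\infty\frac{dx}{\max\{r^2,(x-\Re z)^2\}}=\frac9r .
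\]
The ratio of the two integrals is at least $L/144r$, contrary to (\ref{spread}).

By the maximum principle, $|g|\leq2$ at all points within distance $r$ of $\mathcal S$. Cauchy's estimate now gives the first part of (\ref{markov}). Iteration gives $\|g^{(k)}\|_{\mathcal S}\leq(2/r)^k$, and the second part follows from Taylor's formula.
\end{proof}

Far from $\mathcal S$ we use a weak form of Remez's inequality instead.

\begin{Lem}\label{Remez}
Let $\mathcal S\subset[0,R]$ be a finite union of intervals with $|\mathcal S|\geq\varepsilon R$, and let $P$ be a polynomial of degree less than $N$. Then $|P(z)|\leq(17/\varepsilon)^N\|P\|_{\mathcal S}$ for $|z|\leq2R$.
\end{Lem}

\begin{proof}
Choose $x_0,\dots,x_{N-1}$ in the closure of $\mathcal S$ with $|x_i-x_j|\geq|i-j|\varepsilon R/N$. Lagrange interpolation at these points bounds $|P(z)|$ by $\|P\|_{\mathcal S}$ times
\[
\sum_{i=0}^{N-1}\frac{(3N/\varepsilon)^{N-1}}{i!\,(N-1-i)!}=\frac{(6N/\varepsilon)^{N-1}}{(N-1)!}\leq\Big(\frac{6e}\varepsilon\Big)^N. \qedhere
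\]
\end{proof}

\section{Proof of Theorem \ref{Lower}}\label{LowerSec}
We shall construct a completely multiplicative function $f$, with $|f|=1$, such that $\sum_{n\leq X}f(n)n^{-s}$ vanishes at many negative integers. We begin with $n^{-i\tau}$, for a suitable $\tau$, and alter it at primes exceeding $X/2$. Each such prime affects only one term of the sum. The passage from $f$ back to $F_X(s)$ is Bohr's argument, used for these sums in \cite{Turan} and \cite{Montgomery}.

\subsection{Choosing the primes}
Let $\pi(J)$ denote the number of primes in $J$.

\begin{Lem}\label{Primes}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $K$ be a sufficiently large constant, let $Y$ be large in terms of $K$, and put $L=K\log Y$. Then there are a number $\tau\in[Y,2Y]$ and at least $2\delta Y/L$ disjoint intervals $J=(b-L,b]\subset(Y,\frac32Y]$ such that
\begin{equation}\label{good}
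\pi(J)\geq\frac K4,\qquad\Big|\sum_{p\in J}p^{-2i\tau}\Big|\leq\frac{\pi(J)}2 .
\end{equation}
\end{Lem}

\begin{proof}
Take $\lfloor Y/2L\rfloor$ consecutive intervals of length $L$, starting at $Y$. They contain $(\frac12+o(1))Y/\log Y$ primes, of which at most $Y/(8\log Y)$ lie in intervals with $\pi(J)<K/4$. The upper bound sieve for prime pairs \cite[Ch.\ 3]{MVbook} gives
\[
\sum_J\pi(J)^2\ll\frac Y{\log Y}+\sum_{1\leq h\leq L}\frac h{\varphi(h)}\,\frac Y{(\log Y)^2}\ll\frac{KY}{\log Y}.
\]
By Cauchy's inequality, $\gg Y/L$ of the intervals have $\pi(J)\geq K/4$. For each of these, the mean value theorem for Dirichlet polynomials \cite{MV} gives
\[
\frac1Y\int_Y^{2Y}\Big|\sum_{p\in J}p^{-2i\tau}\Big|^2d\tau\ll\pi(J).
\]
Hence the second condition in (\ref{good}) fails for a proportion $O(1/K)$ of the $\tau\in[Y,2Y]$. When $K$ is large, some $\tau$ therefore serves for at least half of these intervals.
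\end{proof}

Fix a positive integer $A$ with $34\delta^{-2}(3/4)^A\leq e^{-1}$. The constant $K$ will be fixed in \S\ref{Adjust}. Put
\[
N=\big\lfloor c_1\sqrt{Y/\log Y}\big\rfloor,\qquad d=(A+1)N,
\]
where $c_1=c_1(K)>0$ is so small that $r=\delta^2Y/300d^2\geq8L$.

Take any collection of at least $\delta Y/L$ of the intervals in Lemma \ref{Primes}, and let $\mathcal S$ be the set obtained from it by Lemma \ref{MarkovLem}. Let $b=\max\mathcal S$, and let $X$ be any integer in $[b,b+L)$. We work in the complex vector space
\[
W=\{x^{AN}P(x):\deg P<N\},
\]
with the norm $\|g\|=\|g\|_{\mathcal S}$. Every $g\in W$ satisfies (\ref{markov}).

\subsection{The sum before adjustment}
Define a linear functional on $W$ by
\[
\Lambda_0(g)=\sum_{n\leq X}n^{-i\tau}g(n).
\]

\begin{Lem}\label{Edge}
There is an absolute constant $C_0$, independent of $K$, such that $\|\Lambda_0\|\leq C_0$ when $Y$ is large in terms of $K$.
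\end{Lem}

\begin{proof}
Let $g(x)=x^{AN}P(x)$ have norm $1$. Then $\|P\|_{\mathcal S}\leq Y^{-AN}$. Lemma \ref{Remez}, with $R=2Y$ and $\varepsilon=\delta^2/2$, gives $|g(z)|\leq(34\delta^{-2})^N(|z|/Y)^{AN}$ for $|z|\leq4Y$. Thus
\begin{equation}\label{far}
|g(z)|\leq e^{-N}\quad(|z|\leq\tfrac34Y),\qquad|g(z)|\leq e^{O(N)}\quad(|z|\leq4Y).
\end{equation}
The terms with $n\leq Y/2$ contribute at most $Ye^{-N}=o(1)$. By the residue theorem, the remaining terms sum to
\[
\oint\frac{z^{-i\tau}}{1-e^{-2\pi iz}}\,g(z)\,dz,
\]
taken round the rectangle $\lfloor Y/2\rfloor+\frac12\leq x\leq X+\frac12$, $|y|\leq Y/4$, where $z=x+iy$.

On this contour $\frac12\leq\tau/x\leq4$, $|y|\leq x/2$ and $|z^{-i\tau}|=e^{\tau\arg z}$. For $y\geq0$ we have $|z^{-i\tau}|\leq e^{4y}$ and $|1-e^{-2\pi iz}|\gg e^{2\pi y}$. For $y<0$ we have $\arg z\leq-|y|/2x$, so $|z^{-i\tau}|\leq e^{-|y|/4}$, while $|1-e^{-2\pi iz}|\gg1$. In both cases
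\[
\frac{z^{-i\tau}}{1-e^{-2\pi iz}}\ll e^{-|y|/4},
\]
with an absolute constant. By (\ref{far}) the left side of the rectangle contributes $O(e^{-N})$, and the horizontal sides contribute $O(Ye^{-Y/16+O(N)})$. Both are $o(1)$. On the right side $|z-b|\leq L+\frac12+|y|$, and since $r\geq8L\geq16$, (\ref{markov}) gives $g(z)\ll e^{|y|/8}$. That side therefore contributes $O(1)$, with an absolute constant.
\end{proof}

\subsection{Adjusting the primes}\label{Adjust}
Let $\mathcal P$ be the set of primes in $\mathcal S$. Give $\mathbb R^{\mathcal P}$ the Euclidean norm $|\cdot|$, and define a real-linear map $\Psi:W\to\mathbb R^{\mathcal P}$ by
\[
\Psi(g)=\big(\Re\{ip^{-i\tau}g(p)\}\big)_{p\in\mathcal P}.
\]
We claim that
\begin{equation}\label{frame}
|\Psi(g)|\geq\frac{\sqrt K}8\,\|g\|.
\end{equation}
Suppose that $\|g\|=1$. Then $|g(x_*)|=1$ at a point $x_*$ in the closure of one of the intervals $J$ that make up $\mathcal S$. Put $\omega=ig(x_*)$. By (\ref{good}),
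\[
\sum_{p\in J}\big(\Re\{\omega p^{-i\tau}\}\big)^2=\frac{\pi(J)}2+\frac12\Re\Big\{\omega^2\sum_{p\in J}p^{-2i\tau}\Big\}\geq\frac{\pi(J)}4 .
\]
By (\ref{markov}), $|g(p)-g(x_*)|\leq2L/r\leq\frac14$ for $p\in J$. The triangle inequality gives $|\Psi(g)|\geq(\frac12-\frac14)\sqrt{\pi(J)}$, which proves (\ref{frame}).

In particular $\Psi$ is injective. So, for each complex-linear functional $\Lambda$ on $W$, there is a unique vector $\Theta(\Lambda)\in\Psi(W)$ with $\langle\Theta(\Lambda),\Psi(g)\rangle=\Re\Lambda(g)$ for all $g\in W$. The map $\Theta$ is real-linear, and
\begin{equation}\label{represent}
|\Theta(\Lambda)|\leq\frac8{\sqrt K}\|\Lambda\|,\qquad\sum_{p\in\mathcal P}i\,\Theta(\Lambda)_p\,p^{-i\tau}g(p)=\Lambda(g).
\end{equation}
The inequality follows from (\ref{frame}). The identity holds because its two sides are complex-linear in $g$ and have the same real part.

For $\theta\in\mathbb R^{\mathcal P}$ define
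\[
R_\theta(g)=\sum_{p\in\mathcal P}\big(e^{i\theta_p}-1-i\theta_p\big)p^{-i\tau}g(p),
\]
so that $\|R_\theta\|\leq\frac12|\theta|^2$. Now fix $K$ large enough for Lemma \ref{Primes}, and with $\sqrt K\geq8(C_0+\frac12)$. By Lemma \ref{Edge} and (\ref{represent}), the continuous map $\theta\mapsto-\Theta(\Lambda_0+R_\theta)$ sends the closed unit ball of $\mathbb R^{\mathcal P}$ into itself. By Brouwer's theorem it has a fixed point $\theta$. For this $\theta$ the identity in (\ref{represent}) becomes
\begin{equation}\label{solved}
\Lambda_0(g)+\sum_{p\in\mathcal P}\big(e^{i\theta_p}-1\big)p^{-i\tau}g(p)=0\qquad(g\in W).
\end{equation}

Let $f$ be completely multiplicative, with $f(p)=e^{i\theta_p}p^{-i\tau}$ for $p\in\mathcal P$ and $f(p)=p^{-i\tau}$ for all other primes. Every $p\in\mathcal P$ satisfies $p\leq X<2p$, so (\ref{solved}) says that $\sum_{n\leq X}f(n)g(n)=0$ for all $g\in W$. Taking $g(x)=x^k$, we conclude that
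\[
D_f(s)=\sum_{n\leq X}f(n)n^{-s}
\]
vanishes at the $N$ points $s=-k$, where $AN\leq k<(A+1)N$.

\subsection{Completing the proof}
By Kronecker's theorem there are $t_j\to\infty$ with $p^{-it_j}\to f(p)$ for every prime $p\leq X$. Then $F_X(s+it_j)\to D_f(s)$ locally uniformly. Put $h=1/\log X$. By Hurwitz's theorem, for large $j$ the function $F_X(s)$ has at least $N$ zeros with $|\gamma-t_j|<h$. Hence $E_X(t_j+h)-E_X(t_j-h)\geq N-1$, and so
\begin{equation}\label{osc}
\limsup_{T\to\infty}E_X(T)-\liminf_{T\to\infty}E_X(T)\geq N-1 .
\end{equation}

Next let $T>0$ be any number that is not the ordinate of a zero. Choose $t_j'\to\infty$ with $p^{-it_j'}\to p^{iT}$ for every prime $p\leq X$. The quotient $|F_X(\sigma+iT)|/F_X(\sigma)$ is positive and continuous, and tends to $1$ as $\sigma\to\pm\infty$, so it is bounded away from zero. Therefore $F_X(\sigma+it_j')/\overline{F_X(\sigma+iT)}\to1$ uniformly for real $\sigma$, and (\ref{exact}) shows that $E_X(t_j')\to-E_X(T)$. Since $E_X$ is continuous from the right, it follows that the upper and lower limits in (\ref{osc}) are negatives of each other. The upper limit is thus at least $(N-1)/2\gg\sqrt{X/\log X}$.

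It remains to count the integers $X$. We have shown that any collection of at least $\delta Y/L$ of the intervals in Lemma \ref{Primes} has a member $(b-L,b]$ such that the conclusion holds for every integer $X\in[b,b+L)$. So fewer than $\delta Y/L$ of those intervals lack this property, and at least $\delta Y/L$ have it. The corresponding intervals $[b,b+L)$ are disjoint subsets of $[Y,2Y]$, and together they contain $\gg Y$ integers. \qed

\section{Dirichlet polynomials with many real zeros}\label{Example}
We finish by proving the second assertion of Theorem \ref{General}. Put
\[
\alpha=\frac1{\log X},\qquad y(x)=\Big(\frac xX\Big)^{\alpha},\qquad N=\big\lfloor c_2\sqrt{X\log X}\big\rfloor,
\]
where $c_2>0$ is a small absolute constant. Note that $e^{-1}\leq y(x)\leq1$ for $1\leq x\leq X$. We claim that every real polynomial $q(y)=y^{40N}P(y)$ with $\deg P<N$ satisfies
\begin{equation}\label{dual}
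|q(y(1))+q(y(X))|\leq\sum_{1<n<X}|q(y(n))| .
\end{equation}

We may assume that $\max_{[0,1]}|q|=1$. Lemma \ref{Remez}, with $\mathcal S=[0.9,1]$, shows that for $0\leq y\leq e^{-1/4}$
\[
|q(y)|\leq\big\{170\,(e^{-1/4}/0.9)^{40}\big\}^N<1 .
\]
Hence $|q(y(x_*))|=1$ for some $x_*\in[X^{3/4},X]$. Write $y(x)=\frac12(1+\cos\vartheta(x))$, where $\vartheta(x)=2\arcsin\sqrt{1-y(x)}$. As a function of $\vartheta$, the polynomial $q$ is a trigonometric polynomial of degree less than $41N$, bounded by $1$. By Bernstein's inequality,
\begin{equation}\label{bern}
|q(y(x))|\geq\tfrac12\qquad\text{whenever}\quad|\vartheta(x)-\vartheta(x_*)|\leq\frac1{82N}.
\end{equation}

Let $x_*-5\leq x<x_*$. Then $|y(x)-y(x_*)|\ll\alpha/x_*$, and
\[
|\vartheta(x)-\vartheta(x_*)|\ll\big|\sqrt{1-y(x)}-\sqrt{1-y(x_*)}\big| .
\]
If $x_*\geq X/2$, the right side is at most $|y(x)-y(x_*)|^{1/2}\ll\sqrt{\alpha/X}$. If $x_*<X/2$, then $1-y(x_*)\gg\alpha$, and the right side is $\ll\sqrt\alpha/x_*\leq\sqrt{\alpha/X}$. So when $c_2$ is small, (\ref{bern}) applies to all five integers in $[x_*-5,x_*)$. The right side of (\ref{dual}) is then at least $\frac52$, while the left side is at most $2$. This proves the claim.

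By (\ref{dual}) and the Hahn--Banach theorem there are $a_2,\dots,a_{X-1}\in[-1,1]$ such that, with $a_1=a_X=1$, we have $\sum_{n\leq X}a_nq(y(n))=0$ for all these $q$. Taking $q(y)=y^k$ shows that $D(s)=\sum_{n\leq X}a_nn^{-s}$ vanishes at the $N$ real points $s=-k/\log X$, where $40N\leq k<41N$. With $T_1=-1/\log X$ and $T_2=0$, the error in Theorem \ref{General} is therefore at least $N-1$. \qed

\begin{thebibliography}{99}

\bibitem{Backlund}
R.~J. Backlund, \emph{\"Uber die Nullstellen der Riemannschen Zetafunktion}, Acta Math. \textbf{41} (1918), 345--375.

\bibitem{BV}
M.~Balazard and O.~Vel\'asquez Casta\~n\'on, \emph{Sur l'infimum des parties r\'eelles des z\'eros des sommes partielles de la fonction z\^eta de Riemann}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 343--346.

\bibitem{BEK}
P.~Borwein, T.~Erd\'elyi and G.~K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. (3) \textbf{79} (1999), 22--46.

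\bibitem{ET}
P.~Erd\H{o}s and P.~Tur\'an, \emph{On the distribution of roots of polynomials}, Ann. of Math. (2) \textbf{51} (1950), 105--119.

\bibitem{GL}
S.~M. Gonek and A.~H. Ledoan, \emph{Zeros of partial sums of the Riemann zeta-function}, Int. Math. Res. Not. (2010), no.~10, 1775--1791. Results are quoted from arXiv:0807.0019.

\bibitem{Langer}
R.~E. Langer, \emph{On the zeros of exponential sums and integrals}, Bull. Amer. Math. Soc. \textbf{37} (1931), 213--239.

\bibitem{LRZ}
A.~Ledoan, A.~Roy and A.~Zaharescu, \emph{Zeros of partial sums of the Dedekind zeta function of a cyclotomic field}, J. Number Theory \textbf{136} (2014), 118--133.

\bibitem{Montgomery}
H.~L. Montgomery, \emph{Zeros of approximations to the zeta function}, Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 497--506.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

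\bibitem{MVbook}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Rosser}
J.~B. Rosser, \emph{Explicit bounds for some functions of prime numbers}, Amer. J. Math. \textbf{63} (1941), 211--232.

\bibitem{Titchmarsh}
E.~C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Trudgian}
T.~S. Trudgian, \emph{An improved upper bound for the error in the zero-counting formulae for Dirichlet $L$-functions and Dedekind zeta-functions}, Math. Comp. \textbf{84} (2015), 1439--1450.

\bibitem{Turan}
P.~Tur\'an, \emph{On some approximative Dirichlet-polynomials in the theory of the zeta-function of Riemann}, Danske Vid. Selsk. Mat.-Fys. Medd. \textbf{24} (1948), no.~17.

\end{thebibliography}

\end{document}
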